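\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{convention}{Convention}[section]
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\LBD}{\mathscr{L}_\mathsf{BD}}
\newcommand{\Prop}{\mathtt{Prop}}
\newcommand{\bel}{\mathtt{bel}}
\newcommand{\mass}{\mathtt{m}}
\newcommand{\bb}{\mathtt{b}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Luk}{\textnormal{\L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\sgn}{sgn}
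\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Reasoning with Dempster's rule is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the logics obtained by adding Dempster's rule of combination to the two-layered logics of belief functions, over Belnap--Dunn logic and over classical logic. We prove that they admit no complete effective calculus. Validity is $\Pi^0_1$-complete, whether the outer layer consists of linear inequalities or of \L{}ukasiewicz logic. One mass function, combined with at most three copies of itself, and a fixed finite set of negation-free events suffice. We also identify two restrictions that restore decidability. If no source occurs twice in a combination, satisfiability is $\mathsf{NEXPTIME}$-complete, and it is $\exists\mathbb{R}$-complete for combinations of bounded length. If conflict is normalised away and its degree cannot be mentioned, satisfiability is decidable even with repeated sources.
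\end{abstract}

\tableofcontents

\section{Introduction}
We rarely rely on a single source of information. A court hears several witnesses, a patient asks for a second opinion, and an engineer installs several sensors of the same make. In the theory of evidence~\cite{Dempster,Shafer}, each report is represented by a mass function, and independent reports are pooled by Dempster's rule $\oplus$. The rule is not idempotent: two independent sources that both report $\mass$ yield $\mass\oplus\mass$, which usually says more than $\mass$. A logic of evidence should therefore tell us what follows about pooled beliefs from partial information about the sources.

For a single belief function, such logics are well understood. One tradition reasons with linear inequalities~\cite{FHM}. Another treats belief as a modality over \L{}ukasiewicz logic~\cite{GHE,DGP}. Building on~\cite{Zhou}, B\'ilkov\'a, Frittella, Kozhemiachenko, Majer, and Nazari~\cite{BFKMN} developed both approaches over Belnap--Dunn logic ($\BD$) and proved completeness. The modal systems were later shown to be $\mathsf{coNP}$-complete~\cite{BFKM}. A central argument for $\BD$ in~\cite{BFKMN} is that Dempster's rule on De Morgan algebras records contradictions instead of discarding them. The rule itself, however, is not part of the languages axiomatised there.

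Some earlier formalisms do contain the rule. Work of Sossai and co-authors encodes its unnormalised form in a logic of threshold statements (cf.\ the survey in~\cite[\S1]{DGP}). Halpern and Pucella~\cite{HP} give a complete and decidable logic in which the rule acts on probability distributions over a finite list of named hypotheses. Evaluating a combination of \emph{given} mass functions is $\#\mathsf{P}$-complete~\cite{Orponen}. As far as we know, the basic question has remained unanswered: can the completeness theorems for belief functions be extended to their combinations?

We show that they cannot. The valid statements about
\[\mass,\qquad\mass\oplus\mass,\qquad\mass\oplus\mass\oplus\mass,\qquad\mass\oplus\mass\oplus\mass\oplus\mass\]
are not recursively enumerable (Theorems~\ref{th:main} and~\ref{th:nocalculus}). Paraconsistency is not the cause, since the result holds already for classical events and sources that never conflict. We then determine what happens when sources are not repeated, and when conflict is normalised away. The results for satisfiability are as follows.
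\begin{center}
\begin{tabular}{lll}
\hline
Combinations allowed & Satisfiability & Theorem\\
\hline
no repeated source, bounded length & $\exists\mathbb{R}$-complete & \ref{th:distinct}\\
no repeated source & $\mathsf{NEXPTIME}$-complete & \ref{th:distinct}\\
arbitrary & $\Sigma^0_1$-complete & \ref{th:main}\\
arbitrary, normalised, conflict expressible & $\Sigma^0_1$-complete & \ref{th:normalised}\\
arbitrary, normalised, conflict not expressible & decidable & \ref{th:normalised}\\
\hline
\end{tabular}
\end{center}

The plan of the undecidability proof is that of Hatami and Norin for graph homomorphism densities~\cite{HN}: force some quantities to be close to reciprocals of integers, and then reduce from Hilbert's tenth problem. A spectral version of this plan appears in~\cite{BRW}. These results do not transfer directly. A homomorphism density can test each part of a random sample separately. A belief sees only the intersection of the sampled focal sets, and this intersection may support a proposition for reasons absent from all smaller samples. Beliefs therefore give only upper bounds on the frequencies of patterns. Our main step obtains the missing lower bounds from the classical identity behind Chebyshev's sum inequality.

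\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the models and the languages. Section~\ref{sec:arith} expresses integers and multiplication by means of combination. Section~\ref{sec:logics} derives the undecidability theorems and then treats distinct sources and the normalised rule. Appendix~\ref{app} contains the proofs of the two lemmas of Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}
\begin{convention}
We write $[n]$ for $\{1,\ldots,n\}$. The number $\one[C]$ is $1$ if the condition $C$ holds and $0$ otherwise.
\end{convention}

\subsection{Belnap--Dunn logic and Dempster's rule}
The formulas of $\LBD$ are built from a countably infinite set $\Prop$ using $\neg$, $\wedge$, and $\vee$. A \emph{$\BD$ model} is a tuple $\langle W,v^+,v^-\rangle$ with $W\neq\varnothing$ and $v^\pm:\Prop\to\Pow(W)$. Extensions are given by $|p|^\pm=v^\pm(p)$, $|\neg\phi|^\pm=|\phi|^\mp$, $|\phi\wedge\chi|^+=|\phi|^+\cap|\chi|^+$, $|\phi\wedge\chi|^-=|\phi|^-\cup|\chi|^-$, and dually for $\vee$. The model is \emph{classical} if $v^-(p)=W\setminus v^+(p)$ for every $p$.

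\begin{definition}[Evidential models]\label{def:model}
\emph{Terms} are built from countably many \emph{sources} $s,s',\ldots$ using a binary symbol $\oplus$. An \emph{(evidential) model} is a finite $\BD$ model together with a mass function $\mass_s:\Pow(W)\to[0,1]$, of total mass $1$, for every source $s$. The sets of positive mass are called \emph{focal}. We put
\[\mass_{t\oplus t'}(Z)=\sum_{X\cap Y=Z}\mass_t(X)\,\mass_{t'}(Y),\qquad\bel_t(\phi)=\sum_{X\subseteq|\phi|^+}\mass_t(X).\]
A model is \emph{conflict-free} if some state belongs to all focal sets of all sources.
\end{definition}

Since $\oplus$ is associative and commutative, we identify a term $t$ with a multiset of $|t|$ sources. The rule above is the unnormalised one~\cite{Smets}. In a conflict-free model $\mass_t(\varnothing)=0$, so it agrees with the normalised rule. The next lemma shows that it is also the rule on De Morgan algebras from~\cite[\S3.2]{BFKMN}.

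\begin{lemma}\label{lem:semantics}
The same families of numbers $(\bel_t(\phi))_{t,\phi}$ arise from
\begin{enumerate}
\item models;
\item conflict-free models;
\item finite De Morgan algebras with a valuation $v$ and mass functions $\mass_s$, where $\mass_{t\oplus t'}(z)=\sum_{x\wedge y=z}\mass_t(x)\mass_{t'}(y)$ and $\bel_t(\phi)=\sum_{x\leq v(\phi)}\mass_t(x)$.
\end{enumerate}
\end{lemma}

\subsection{Two-layered languages}
We take the two kinds of outer language used in~\cite{BFKMN} and index their atoms by terms.

\begin{definition}[Belief formulas]
An \emph{atom} is an expression $\bb_t(\phi)$ with $\phi\in\LBD$. Its value is $\bel_t(\phi)$. A \emph{belief formula} is a Boolean combination of inequalities $\sum_ia_i\cdot\bb_{t_i}(\phi_i)\geqslant c$ with $a_i,c\in\mathbb{Z}$. It is \emph{satisfiable} if it holds in some model and \emph{valid} if it holds in all models. Equations, strict inequalities, and rational coefficients are used as abbreviations.
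\end{definition}

\begin{definition}[Modal formulas]
\emph{Modal formulas} are built from expressions $\mathsf{B}_t\phi$ using $\to$ and ${\sim}$. They have a support of truth $e_1$ and a support of falsity $e_2$:
\begin{align*}
e_1(\mathsf{B}_t\phi)&=\bel_t(\phi),&e_2(\mathsf{B}_t\phi)&=\bel_t(\neg\phi),\\
e_1({\sim}\alpha)&=1-e_1(\alpha),&e_2({\sim}\alpha)&=1-e_2(\alpha),\\
e_1(\alpha\to\beta)&=\min(1,1-e_1(\alpha)+e_1(\beta)),&e_2(\alpha\to\beta)&=\max(0,e_2(\beta)-e_2(\alpha)).
\end{align*}
A formula is \emph{$\Luk$-valid} if $e_1=1$ in all models, and \emph{$\Luk^2$-valid} if $(e_1,e_2)=(1,0)$ in all models.
\end{definition}

The outer languages of~\cite{BFKMN} have further connectives, such as $\neg$ and $\triangle$. Our lower bounds do not need them.

\subsection{Samples and presentations}
A \emph{$t$-sample} is a tuple of focal sets, one for each occurrence of a source in $t$, drawn independently according to the mass functions. It \emph{supports} $\phi$ if its intersection is contained in $|\phi|^+$. Thus $\bel_t(\phi)$ is the probability that a $t$-sample supports $\phi$. A sample supports a conjunction iff it supports both conjuncts, and it supports everything that its subsamples support. It may also support more.

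\begin{example}\label{ex:spurious}
Let $W=\{1,2,3\}$ be classical with $v^+(p)=\{3\}$, and let $\mass_s(\{1,3\})=\mass_s(\{2,3\})=\frac12$. On formulas in the variable $p$, this source cannot be distinguished from the vacuous source, which gives mass $1$ to $W$. Yet $\bel_{s\oplus s}(p)=\frac12$, while the vacuous source gives $0$.
\end{example}

\begin{convention}[Simple atoms]
Fix a source $s$. For $1\leq k\leq4$ and a finite non-empty $P\subseteq\Prop$, we write $\bb_k(P)$ for $\bb_{s\oplus\cdots\oplus s}(\bigwedge P)$ with $k$ occurrences of $s$. We call these atoms \emph{simple} and omit set braces in them. For finite $Q\subseteq\Prop$, put
\[\langle P;Q\rangle_k=\sum_{J\subseteq Q}(-1)^{|J|}\,\bb_k(P\cup J).\]
By inclusion--exclusion, this is the probability that a sample of length $k$ supports every variable in $P$ and no variable in $Q$.
\end{convention}

\begin{definition}[Presentations]
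A \emph{presentation} consists of a finite probability space $(V,\mu)$ and, for each $p\in\Prop$, an upward closed family $U_p$ of non-empty subsets of $V$. A tuple \emph{supports} $p$ if the set of its entries belongs to $U_p$. The value of $\bb_k(P)$ is the $\mu^k$-measure of the set of $k$-tuples that support every $p\in P$.
\end{definition}

\begin{lemma}\label{lem:presentation}
\begin{enumerate}
\item Models, classical conflict-free models, and presentations yield the same assignments of values to the simple atoms.
\item Let finitely many presentations be given, and assign pairwise disjoint sets of variables to them. Then there is a single presentation that agrees with each of them on the simple atoms over its variables.
\end{enumerate}
\end{lemma}

We refer to the second item as \emph{merging}.

\section{Representations of arithmetic}\label{sec:arith}
\subsection{Integers}
This subsection proves the following statement, which is the core of the paper.

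\begin{proposition}\label{prop:integers}
There are a polynomial $D$ in simple atoms with rational coefficients, a simple atom $\xi$, and an integer $K\geq1$ with the following properties.
\begin{enumerate}
\item In every presentation $D\geq0$, and if $\xi>0$, then $\xi^{20}\dist(1/\xi,\mathbb{Z})^4\leq K\cdot D$.
\item For every integer $n\geq1$, there is a presentation with $D=0$ and $\xi=1/n$.
\end{enumerate}
\end{proposition}

The intended presentation consists of three copies of the chain $[n]$, where a pair of elements from different copies reveals how they compare. To recognise $n$, we need an upper bound on the probability that two elements $x,x'$ of one copy are \emph{both} tied with elements $y,z$ of the other two. Beliefs directly bound only the probability that $x$ and $x'$ behave \emph{differently}. The next lemma converts bounds of the second kind into a bound of the first.

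Let $\Sigma=\{-1,0,1\}$ and $\mathbf{0}=(0,0)$. For $u=(f,g)$ and $u'=(f',g')$ in $\Sigma^2$, put
\[\gamma(u,u')=(f-f')(g-g'),\qquad w(u,u')=\one[u\neq\mathbf{0}\text{ and }u'\neq\mathbf{0}]\cdot\max(\gamma(u,u'),0).\]

\begin{lemma}\label{lem:pointwise}
For all $u,u'\in\Sigma^2$,
\begin{equation}\label{eq:pointwise}
2\cdot\one[u=u'=\mathbf{0}]\ \leq\ \one[u=\mathbf{0}]+\one[u'=\mathbf{0}]-\gamma(u,u')+w(u,u').
\end{equation}
Equality holds if $u=(\sgn(x-y),\sgn(x-z))$ and $u'=(\sgn(x'-y),\sgn(x'-z))$ for some real numbers $x,x',y,z$.
\end{lemma}
\begin{proof}
If $u=u'=\mathbf{0}$, both sides equal $2$. If $u=\mathbf{0}\neq u'$, the claim reads $0\leq1-f'g'$. For real numbers, this case means $x=y=z\neq x'$, so $f'g'=1$. The case $u'=\mathbf{0}\neq u$ is symmetric. If neither is $\mathbf{0}$, the claim reads $0\leq\max(\gamma,0)-\gamma$. For real numbers we have $\gamma\geq0$, because both signs are non-decreasing in $x$.
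\end{proof}

\begin{definition}[The polynomial $D$]\label{def:D}
We use variables $a,c_1,c_2,c_3$, and $r_{ij}^f$ for distinct $i,j\in[3]$ and $f\in\Sigma$. Here $r_{ji}^{-f}$ is another name for $r_{ij}^f$. Put $\xi=\bb_1(a)$.

A \emph{pattern} is a triple $\tau=(\tau_{12},\tau_{13},\tau_{23})\in\Sigma^3$, extended by $\tau_{ji}=-\tau_{ij}$. For a function $h$ on patterns, put
\[T_\tau=\tfrac92\,\bb_3(r_{12}^{\tau_{12}},r_{13}^{\tau_{13}},r_{23}^{\tau_{23}}),\qquad\E[h]=\sum_\tau h(\tau)\,T_\tau.\]
A condition inside $\E$ stands for its indicator function. For $i\in[3]$, let $j<k$ be the other two indices, and define
\begin{align*}
S_i(u,u')&=\tfrac{27}{8}\,\bb_4(r_{ij}^f,r_{ik}^g,r_{ij}^{f'},r_{ik}^{g'})\qquad\text{for }u=(f,g),\ u'=(f',g'),\\
G_i&=\E[\tau_{ij}=\tau_{ik}=0]-\E[\tau_{ij}\tau_{ik}]+\E[\tau_{ij}]\,\E[\tau_{ik}]+\tfrac12\sum_{u,u'\in\Sigma^2}w(u,u')\,S_i(u,u'),\\
H_i&=G_i-2\xi\,T_{(0,0,0)}+\xi^2\,\E[\tau_{jk}=0].
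\end{align*}
Let $D$ be the sum of the squares of the following eleven expressions, where $i$ ranges over $[3]$:
\begin{equation}\label{eq:defects}
3\langle c_i;c_j,c_k\rangle_1-1,\quad
\langle c_j,c_k;r_{jk}^{-1},r_{jk}^0,r_{jk}^1\rangle_2,\quad
H_i,\quad
\E[1]-1,\quad
\E[\tau_{12}=0]-\xi.
\end{equation}
\end{definition}

\begin{proof}[Proof of Proposition~\ref{prop:integers}(1)]
Fix a presentation and put $\varepsilon=\sqrt D$. Every expression in~\eqref{eq:defects} has absolute value at most $\varepsilon$. All constants in $O(\cdot)$ below are independent of the presentation, and $A\approx B$ means $|A-B|=O(\varepsilon)$. Atoms take values in $[0,1]$, so $\varepsilon$ and all the expressions of Definition~\ref{def:D} are bounded by an absolute constant.

Let $V_i$ be the set of elements that support $c_i$ and neither of the other two $c$'s. These sets are disjoint. Put $\nu=3\mu$, so that $\nu(V_i)\leq3$ and $\nu(V_i)\approx1$. Integrals are taken with respect to powers of $\nu$.

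For $i\neq j$, call $(x,y)\in V_i\times V_j$ \emph{bad} if it supports no $r_{ij}^f$. Such a pair supports $c_i$ and $c_j$, so the bad pairs have measure $O(\varepsilon)$ by~\eqref{eq:defects}. For $i<j$, let $\sg(x,y)$ be the least $f$ such that $(x,y)$ supports $r_{ij}^f$, or $0$ if the pair is bad. Put $\sg(y,x)=-\sg(x,y)$. Then, for all $i\neq j$, every pair in $V_i\times V_j$ that is not bad supports $r_{ij}^{\sg(x,y)}$.

\medskip\noindent\emph{Step 1: triples.}
Let $d_\tau$ be the $\nu^3$-measure of the set of $(x_1,x_2,x_3)\in V_1\times V_2\times V_3$ with $\sg(x_i,x_j)=\tau_{ij}$ for all $i<j$. If such a triple contains no bad pair, its six rearrangements support the three variables of $T_\tau$. The rearrangements are distinct, and each determines the triple. Since $27/6=9/2$, we obtain $T_\tau\geq d_\tau-O(\varepsilon)$. On the other hand,
\[\sum_\tau T_\tau=\E[1]\approx1\approx\nu(V_1)\nu(V_2)\nu(V_3)=\sum_\tau d_\tau.\]
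Hence $T_\tau\approx d_\tau$ for every $\tau$. So $\E[h]$ is within $O(\varepsilon)$ of the integral of $h$ over $V_1\times V_2\times V_3$, for each $h$ used in Definition~\ref{def:D}.

\medskip\noindent\emph{Step 2: quadruples.}
Fix $i$ and the other two indices $j<k$. To $(x,x',y,z)\in V_i\times V_i\times V_j\times V_k$ we attach
\[u=(f,g)=(\sg(x,y),\sg(x,z)),\qquad u'=(f',g')=(\sg(x',y),\sg(x',z)).\]
Let $d_i(u,u')$ be the $\nu^4$-measure of the set of quadruples with given $u$ and $u'$. Suppose $u\neq u'$. Then the $24$ rearrangements of such a quadruple are distinct. Each determines the quadruple: $y$ and $z$ are the entries in $V_j$ and $V_k$, and $x$ is told from $x'$ by its signs. If no pair is bad, all the rearrangements support the variables of $S_i(u,u')$. Since $81/24=27/8$,
\begin{equation}\label{eq:split}
d_i(u,u')\leq S_i(u,u')+O(\varepsilon)\qquad\text{whenever }u\neq u'.
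\end{equation}

\medskip\noindent\emph{Step 3: ties.}
For $y\in V_j$ and $z\in V_k$, put
\[\theta_i(y,z)=\nu\{x\in V_i:\sg(x,y)=\sg(x,z)=0\}.\]
We integrate~\eqref{eq:pointwise} over $V_i\times V_i\times V_j\times V_k$. The left side gives $2\int\theta_i^2$. By Step~1, each indicator on the right has integral $\approx\E[\tau_{ij}=\tau_{ik}=0]$. Next,
\[\gamma=fg+f'g'-fg'-f'g.\]
The first two products have integral $\approx\E[\tau_{ij}\tau_{ik}]$. In $fg'=\sg(x,y)\sg(x',z)$, the factors depend on disjoint sets of coordinates. Its integral therefore factorises, and is $\approx\E[\tau_{ij}]\E[\tau_{ik}]$. The same holds for $f'g$. Finally, $w\geq0$ and $w(u,u)=0$, so~\eqref{eq:split} bounds the integral of $w$ from above. Altogether, $\int\theta_i^2\leq G_i+O(\varepsilon)$.

We also have $\int\theta_i\cdot\one[\sg(y,z)=0]=d_{(0,0,0)}$ and $\int\one[\sg(y,z)=0]\approx\E[\tau_{jk}=0]$. Expanding the square gives
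\begin{equation}\label{eq:square}
\int_{V_j\times V_k}\big(\theta_i(y,z)-\xi\cdot\one[\sg(y,z)=0]\big)^2\ \leq\ H_i+O(\varepsilon)=O(\varepsilon).
\end{equation}

\medskip\noindent\emph{Step 4: an integer.}
For $i\neq j$, let $M_{ij}$ be the $V_i\times V_j$ matrix with entries $\sqrt{\nu(x)\nu(y)}\cdot\one[\sg(x,y)=0]$. We use the Frobenius norm, which is submultiplicative. We have $M_{ji}=M_{ij}^{\mathsf T}$ and $\|M_{ij}\|\leq3$. The left side of~\eqref{eq:square} equals $\|M_{ji}M_{ik}-\xi M_{jk}\|^2$. Write $A\simeq B$ for $\|A-B\|=O(\sqrt\varepsilon)$. Transposing if necessary, we get
\[M_{ji}M_{ik}\simeq\xi M_{jk}\qquad\text{for all distinct }i,j,k.\]
Four applications of this relation yield
\[\xi M_{12}M_{21}M_{12}\simeq M_{12}M_{21}M_{13}M_{32}\simeq\xi M_{12}M_{23}M_{32}\simeq\xi^2M_{13}M_{32}\simeq\xi^3M_{12}.\]
Let $\sigma_1,\sigma_2,\ldots$ be the singular values of $M_{12}$. The last display says that $\sum_l(\xi\sigma_l^3-\xi^3\sigma_l)^2=O(\varepsilon)$. As $\sum_l\sigma_l^2\leq9$, the Cauchy--Schwarz inequality gives
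\[\sum_l\xi\,\sigma_l^2\,|\sigma_l^2-\xi^2|=O(\sqrt\varepsilon).\]
Now let $\xi>0$ and put $\lambda_l=\sigma_l^2/\xi^2$. Every $\lambda\geq0$ satisfies $\dist(\lambda,\{0,1\})\leq2\lambda|\lambda-1|$. Hence
\[\dist\Big(\sum_l\lambda_l,\mathbb{Z}\Big)\leq2\sum_l\lambda_l|\lambda_l-1|=O(\xi^{-5}\sqrt\varepsilon).\]
Moreover, $\sum_l\sigma_l^2=\|M_{12}\|^2\approx\E[\tau_{12}=0]\approx\xi$, so $\sum_l\lambda_l=1/\xi+O(\xi^{-2}\varepsilon)$. Since $\xi\leq1$ and $\varepsilon$ is bounded, we conclude that $\xi^5\dist(1/\xi,\mathbb{Z})=O(\sqrt\varepsilon)$. Taking fourth powers proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integers}(2)]
Let $V=[3]\times[n]$ with the uniform measure. A set belongs to $U_a$ iff it contains some $(i,1)$, and to $U_{c_i}$ iff it contains some $(i,x)$. It belongs to $U_{r_{ij}^f}$ iff it contains elements $(i,x)$ and $(j,y)$ with $\sgn(x-y)=f$.

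We keep the notation of the previous proof. Here $\xi=1/n$ and $V_i=\{i\}\times[n]$, which we identify with $[n]$. We have $\nu(V_i)=1$, no pair is bad, and $\sg(x,y)=\sgn(x-y)$. A triple that supports the variables of $T_\tau$ has one entry in each $V_i$, so $T_\tau=d_\tau$. It follows that all expressions in~\eqref{eq:defects} vanish, except possibly the $H_i$.

Let $w(u,u')>0$, so that $(f-f')(g-g')>0$. Take a quadruple that supports the variables of $S_i(u,u')$. It meets each of $V_1,V_2,V_3$. Since $f\neq f'$, it has two entries in $V_i$ or two in $V_j$. Since $g\neq g'$, it has two entries in $V_i$ or two in $V_k$. There is only one entry to spare, so it consists of some $x,x'\in V_i$, $y\in V_j$, and $z\in V_k$. Name the first two so that $\sg(x,y)=f$ and $\sg(x',y)=f'$. Then $\{\sg(x,z),\sg(x',z)\}=\{g,g'\}$. By monotonicity of the sign,
\[(f-f')\big(\sg(x,z)-\sg(x',z)\big)\geq0,\]
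so $\sg(x,z)=g$ and $\sg(x',z)=g'$. Therefore $S_i(u,u')=d_i(u,u')$.

By Lemma~\ref{lem:pointwise}, inequality~\eqref{eq:pointwise} is an equality on all quadruples. Thus the computation in Step~3 is exact, and $H_i$ equals the integral in~\eqref{eq:square}. This integral is $0$, because $\theta_i(y,z)=\one[y=z]/n$.
\end{proof}

\subsection{Multiplication}
Belief formulas are linear, so we have to eliminate products of atoms.

\begin{proposition}\label{prop:linear}
From a polynomial $F$ in simple atoms with rational coefficients, one can compute a finite system $\Theta$ of strict linear inequalities in simple atoms such that $\Theta$ is satisfiable iff $F>0$ in some presentation. If $F$ ranges over polynomials of bounded degree in a fixed finite set of atoms, then the atoms of $\Theta$ also lie in a fixed finite set.
\end{proposition}
\begin{proof}
Put $\eta=\bb_1(p_*)$ for a fresh variable $p_*$. Let $y$ be a linear expression in simple atoms and $z$ a simple atom. The \emph{gate} for $y$ and $z$ uses four fresh variables $p_0,p_1,q_0,q_1$. For $g,h\in\{0,1\}$, put
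\[P_g=2\langle p_g;p_{1-g},q_0,q_1\rangle_1,\qquad Q_h=2\langle q_h;q_{1-h},p_0,p_1\rangle_1,\qquad R_{gh}=2\,\bb_2(p_g,q_h).\]
The gate requires each of
\[P_1-y,\quad P_0-(1-y),\quad Q_1-z,\quad Q_0-(1-z),\quad\textstyle\sum_{g,h}R_{gh}-1\]
to lie strictly between $-\eta$ and $\eta$. Its \emph{output} is $y*z:=R_{11}$.

Suppose that these requirements hold. The sets of elements measured by $P_g$ and $Q_h$ are disjoint, so $R_{gh}\geq P_gQ_h$. Also $\sum_{g,h}P_gQ_h=(P_0+P_1)(Q_0+Q_1)\geq1-4\eta$. Hence $0\leq R_{11}-P_1Q_1\leq5\eta$. Furthermore,
\[|P_1Q_1-yz|\leq P_1|Q_1-z|+z|P_1-y|\leq3\eta.\]
Thus $|y*z-yz|\leq8\eta$. As atoms lie in $[0,1]$, induction shows that $(\cdots(z_1*z_2)*\cdots)*z_m$ differs from a product of atoms $z_1\cdots z_m$ by at most $8(m-1)\eta$.

Let $F^*$ result from $F$ by replacing each non-linear monomial in this way. Let $\|F\|_1$ be the sum of the absolute values of the coefficients of $F$. The system $\Theta$ consists of the requirements of all the gates used, together with
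\[F^*>8\deg(F)\,\|F\|_1\cdot\eta.\]
By the estimate above, $\Theta$ implies $F>0$.

Conversely, take a presentation with $F>0$. For each gate, let $y,z\in[0,1]$ be the exact values of the two factors that it should multiply. Take the presentation on $V=\{p_0,p_1,q_0,q_1\}$ with probabilities $\frac{1-y}2,\frac y2,\frac{1-z}2,\frac z2$, in which a set supports exactly its own members. Merge all these presentations with the given one. Then the five expressions of each gate vanish and every output is exact, so $F^*=F>0$. It remains to merge with a two-point presentation that gives $\eta$ a sufficiently small positive value.

For the last claim, note that only finitely many monomials can occur, and fix their gates in advance.
\end{proof}

\section{Two-layered logics with Dempster's rule}\label{sec:logics}
We use Tarski's theorem that the first-order theory of the ordered field $\mathbb{R}$ is decidable~\cite{Tarski}. It implies that satisfiability in models with a given number of states is decidable. So all satisfiability problems below are in $\Sigma^0_1$, and all validity problems are in $\Pi^0_1$.

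\subsection{Undecidability}
\begin{theorem}[Undecidability]\label{th:main}
There is a finite set of simple atoms over which satisfiability of finite systems of strict linear inequalities is $\Sigma^0_1$-complete. This holds for arbitrary models, for classical models, for classical conflict-free models, and for finite De Morgan algebras.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:semantics} and~\ref{lem:presentation}, all four problems coincide with satisfiability in presentations. By Matiyasevich's theorem~\cite{Mat}, there is an integer polynomial $P(U,X_1,\ldots,X_r)$ such that the following set is $\Sigma^0_1$-complete: the set of $u\in\mathbb{N}$ for which $P_u=P(u,\cdot)$ has a zero in positive integers. Let $d\geq1$ be the degree of $P$.

Take $r$ copies $(D_l,\xi_l)$ of the pair from Proposition~\ref{prop:integers}, over disjoint sets of variables. Given $u$, put
\[C=\max(1,\|P_u\|_1),\quad L=d\,2^dC,\quad A=\xi_1\cdots\xi_r,\quad Q=A^d\,P_u(1/\xi_1,\ldots,1/\xi_r).\]
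Note that $Q$ is a polynomial in the $\xi_l$. Define
\[F_u=A^{2d+20}\,(A^{2d}-4Q^2)-KL^4\sum_{l=1}^rD_l.\]
The polynomials $F_u$ have bounded degree and use a fixed finite set of atoms. By Proposition~\ref{prop:linear}, it suffices to show that $F_u>0$ in some presentation iff $P_u$ has a zero in positive integers.

Let $(n_1,\ldots,n_r)$ be such a zero. Merge presentations with $D_l=0$ and $\xi_l=1/n_l$. Then $Q=0$ and $F_u=A^{4d+20}>0$.

Conversely, let $F_u>0$. Since every $D_l$ is non-negative, we have
\[A>0,\qquad|P_u(1/\xi_1,\ldots,1/\xi_r)|<\tfrac12,\qquad KL^4D_l<A^{4d+20}\text{ for all }l.\]
Let $n_l$ be an integer nearest to $1/\xi_l$. It is positive because $\xi_l\leq1$. Since $A\leq\xi_l$, Proposition~\ref{prop:integers} gives $|n_l-1/\xi_l|<A^d/L$. The points $(n_l)_l$ and $(1/\xi_l)_l$ both lie in the cube $[0,2/A]^r$, on which $\sum_l|\partial_lP_u|\leq dC(2/A)^{d-1}$. So the values of $P_u$ at these points differ by at most
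\[\frac{A^d}{L}\cdot dC\,(2/A)^{d-1}=\frac A2\leq\frac12.\]
Hence the integer $P_u(n_1,\ldots,n_r)$ has absolute value less than $1$, and is therefore $0$.
\end{proof}

In particular, no computable function of a satisfiable belief formula bounds the size of its smallest model.

\begin{theorem}[No complete calculus]\label{th:nocalculus}
The sets of valid belief formulas, of $\Luk$-valid modal formulas, and of $\Luk^2$-valid modal formulas are $\Pi^0_1$-complete. This remains true for one source and terms of length at most $4$, and also over classical models. Consequently, none of these logics has a sound and complete calculus whose theorems are recursively enumerable.
\end{theorem}
\begin{proof}
For belief formulas, negate the systems of Theorem~\ref{th:main}. For modal formulas, let $\Theta=\{\ell_1>0,\ldots,\ell_m>0\}$ be such a system, written with integer coefficients. Take fresh $p$ and $q$, and put
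\[\ell_0=\bb_s(p\vee q)+\bb_s(p\wedge q)-\bb_s(p)-\bb_s(q).\]
Adding $\ell_0>0$ does not affect satisfiability. Indeed, take a classical conflict-free model of $\Theta$. Replace $W$, the focal sets, and the extensions of the old variables by their products with $\{0,1\}$. Make $p$ true exactly on $W\times\{0\}$ and $q$ exactly on $W\times\{1\}$. Then $\Theta$ still holds and $\ell_0=1$.

By McNaughton's theorem~\cite{McN}, every continuous function $[0,1]^N\to[0,1]$ made of finitely many affine pieces with integer coefficients is defined by a formula in $\to$ and ${\sim}$. Hence there is a modal formula $\beta$ whose \L{}ukasiewicz truth function is
\[\Psi=1-\max(0,\min(1,\ell_0,\ell_1,\ldots,\ell_m)).\]
We can find $\beta$ effectively by enumerating formulas and applying Tarski's theorem. Clearly, $\beta$ is $\Luk$-valid iff $\Theta$ is unsatisfiable.

The map $1-e_2$ obeys the same clauses for $\to$ and ${\sim}$ as $e_1$. So $1-e_2(\beta)$ is the value of $\Psi$ when each $\bb_t(\phi)$ is read as $1-\bel_t(\neg\phi)$. Under this reading, $\ell_0$ becomes
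\[\bel_s(\neg p)+\bel_s(\neg q)-\bel_s(\neg p\wedge\neg q)-\bel_s(\neg p\vee\neg q).\]
This is at most $0$, since a focal set that supports $\neg p$ or $\neg q$ supports their disjunction. Thus $e_2(\beta)=0$ in every model, and $\beta$ is $\Luk^2$-valid iff it is $\Luk$-valid.
\end{proof}

\begin{remark}[Lindenbaum algebras]
If a finite algebra is fixed in advance, Tarski's theorem decides validity over it. This applies, e.g., to the Lindenbaum algebra of $\BD$ over the variables of a given formula. Axioms, however, are meant to be schematic. Call a belief formula a \emph{law} if all its substitution instances hold for all mass functions on finitely generated Lindenbaum algebras of $\BD$. By Lemma~\ref{lem:semantics}, valid formulas are laws. Conversely, let a presentation satisfy a system $\Theta$ of Theorem~\ref{th:main}. Put mass $\mu(x)$ on a fresh variable $q_x$ for each $x\in V$. Substitute $\bigvee_{Y\in U_p}\bigwedge_{x\in Y}q_x$ for $p$, or a further fresh variable if $U_p=\varnothing$. A conjunction $\bigwedge_{x\in Z}q_x$ entails this formula iff $Z\in U_p$, so the resulting instance of $\Theta$ holds. Thus the negation of $\Theta$ is a law iff $\Theta$ is unsatisfiable, and the laws are not recursively enumerable either.
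\end{remark}

\subsection{Distinct sources}
Call a term \emph{repetition-free} if no source occurs in it twice. A source may still occur in many terms of one formula. Recall that $\exists\mathbb{R}$ is the class of problems that reduce in polynomial time to the existential theory of the reals. The upper bounds below apply Carath\'eodory's theorem to one source at a time, as is done for networks of independent variables in~\cite{RGW}. That independence causes $\exists\mathbb{R}$-hardness is known from probabilistic logic~\cite{IIMM}.

\begin{theorem}\label{th:distinct}
Over arbitrary models and over classical models, satisfiability of belief formulas with repetition-free terms is $\mathsf{NEXPTIME}$-complete. If, in addition, terms have length at most $\ell$ for a fixed $\ell\geq2$, it is $\exists\mathbb{R}$-complete.
\end{theorem}
\begin{proof}
\emph{Upper bounds.} Take a model of a formula with $N$ atoms, $k$ sources, and terms of length at most $\ell$. With the other sources fixed, the vector of values of the atoms is an affine function of $\mass_s$. By Carath\'eodory's theorem, we can replace $\mass_s$ by a mass function with at most $N+1$ focal sets without changing this vector. We do so for each source in turn.

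For each atom $\bb_t(\phi)$ and each $t$-sample that does not support $\phi$, choose a state in its intersection outside $|\phi|^+$. Restrict the model to these states and one arbitrary state. The values of the atoms do not change, and at most $N(N+1)^\ell+1$ states remain.

For fixed $\ell$, this model has polynomial size and can be checked with polynomially many arithmetic operations and comparisons on real numbers. Problems with such certificates belong to $\exists\mathbb{R}$~\cite{EHM}.

In general, we guess the states, the valuation, and the focal sets in exponential time. The existence of suitable masses is then an existential sentence over $\mathbb{R}$ in at most $k(N+1)$ variables. It has polynomially many polynomials, of degree at most $k$ and with coefficients of polynomial bit length. A sentence with $n$ variables and $m$ polynomials of degree at most $d$ (where $d\geq2$) can be decided in time $(md)^{O(n)}$ times a polynomial in its length~\cite{Renegar}. This is exponential in the size of the formula.

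\medskip\noindent\emph{$\mathsf{NEXPTIME}$-hardness.} A dependency quantified Boolean formula consists of a propositional formula $\psi(x_1,\ldots,x_n,y_1,\ldots,y_m)$ and sets $I_1,\ldots,I_m\subseteq[n]$. It is true if there are Boolean functions $f_j$ on $\{0,1\}^n$, each depending only on the coordinates in $I_j$, such that $\psi(\omega,f_1(\omega),\ldots,f_m(\omega))$ holds for all $\omega$. Deciding truth is $\mathsf{NEXPTIME}$-complete~\cite{PRA}. By adding $y$'s for subformulas and a dummy $x$, we may assume that $\psi$ is a conjunction of clauses and that no $I_j$ is empty.

Take sources $s_1,\ldots,s_n$, and put $t_j=\bigoplus_{i\in I_j}s_i$ and $t=\bigoplus_{i\in[n]}s_i$. For a clause $C$, let $\overline C$ be the conjunction of the complements of its literals. For all $i$, $j$, and clauses $C$ of $\psi$, we require
\begin{align*}
\bb_{s_i}(x_i)=\bb_{s_i}(\neg x_i)&=\tfrac12,&\bb_t(\overline C)&=0,\\
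\bb_{t_j}(y_j)+\bb_{t_j}(\neg y_j)&=1,&\bb_{t_j}(y_j\wedge\neg y_j)&=0.
\end{align*}
Given functions $f_j$, take the classical model on $\{0,1\}^n$ in which $x_i$ and $y_j$ have the values $\omega_i$ and $f_j(\omega)$ at $\omega$. Let $s_i$ give mass $\frac12$ to each of $\{\omega:\omega_i=0\}$ and $\{\omega:\omega_i=1\}$. All the requirements hold.

Conversely, in any model of the requirements, choose focal sets $X_i^1$ and $X_i^0$ of $s_i$ that support $x_i$ and $\neg x_i$, respectively. For each $\omega$, the sample $(X_i^{\omega_i})_{i\in I_j}$ has positive probability, so it supports exactly one of $y_j$ and $\neg y_j$. This defines $f_j(\omega)$. The full sample $(X_i^{\omega_i})_{i\in[n]}$ supports every literal that is true under $\omega$ and the $f_j(\omega)$. If a clause $C$ were false, we would have $\bel_t(\overline C)>0$.

\medskip\noindent\emph{$\exists\mathbb{R}$-hardness.} Solvability in $[\frac12,2]$ of systems of equations of the forms $x=1$, $x+y=z$, and $xy=1$ is $\exists\mathbb{R}$-complete~\cite{AAM}. For every unknown $x$, take variables $p_x$ and $q_x$, and require $\bb_s(p_x)=\bb_{s'}(q_x)\geqslant\frac14$ together with
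\begin{align*}
\bb_s(p_x)+\bb_s(\neg p_x)&=1,&\bb_{s\oplus s'}(p_x\wedge\neg p_x)&=0,\\
\bb_{s'}(q_x)+\bb_{s'}(\neg q_x)&=1,&\bb_{s\oplus s'}(q_x\wedge\neg q_x)&=0.
\end{align*}
Then an $(s\oplus s')$-sample supports $p_x$ iff its first entry does, and $q_y$ iff its second entry does. So $\bel_{s\oplus s'}(p_x\wedge q_y)=\bel_s(p_x)\bel_{s'}(q_y)$. We translate the equations by reading $x$ as $2\bb_s(p_x)$ and $xy$ as $4\bb_{s\oplus s'}(p_x\wedge q_y)$. Every model yields a solution.

Given a solution, take a finite probability space $\Omega$ with events $E_x$ of probability $x/2$. On $\Omega\times\Omega$, interpret $p_x$ and $q_x$ classically as $E_x\times\Omega$ and $\Omega\times E_x$. Let $s$ draw a random row $\{\omega\}\times\Omega$ and $s'$ a random column. This is a model of the translation.
\end{proof}

\begin{remark}[Conditioning]
Unnormalised Dempster conditioning on $\chi$ is combination with the mass function concentrated on $|\chi|^+$. Such a factor has a single focal set, which is determined by the valuation. The proof of the upper bounds therefore applies unchanged when terms may also contain conditioning.
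\end{remark}

\subsection{The normalised rule}
The number $\mass_t(\varnothing)$ is the \emph{degree of conflict} of $t$. If it is less than $1$, the \emph{normalised belief} in $\phi$ is the probability that a $t$-sample supports $\phi$, given that its intersection is non-empty. In a \emph{normalised belief formula}, atoms denote normalised beliefs. Such a formula is evaluated only in models where all its atoms are defined.

Fix finite sets $\mathcal{T}$ of terms and $\Phi$ of formulas. The \emph{type} of $X\subseteq W$ is $\{\phi\in\Phi:X\subseteq|\phi|^+\}$. The \emph{profile} of a model is the family $(\pi_t)_{t\in\mathcal{T}}$, where $\pi_t$ is the distribution of the type of the intersection of a $t$-sample, given that it is non-empty. The \emph{shape} of a family of distributions $(\pi_t)_t$ is the set $\{(t,\Lambda):\pi_t(\Lambda)>0\}$.

Zadeh's example of the two doctors~\cite{Zadeh} shows that normalisation can inflate a rare agreement. The next proposition takes this effect to its limit: apart from which probabilities vanish, no numerical constraint survives.

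\begin{proposition}\label{prop:shape}
A family of probability distributions with the same shape as the profile of a (classical) model is itself the profile of a (classical) model.
\end{proposition}
\begin{proof}
Let $\mathcal{S}$ be the shape of the profile of a model with state set $W$. Let $\mathcal{Z}$ be the product of simplices consisting of the families $z=(z_t)_t$ of distributions with shape contained in $\mathcal{S}$. For $z\in\mathcal{Z}$, $0<\delta<1$, and $n\geq2$, we build a model as a disjoint union of blocks, one for each $(t,\Lambda)\in\mathcal{S}$.

To build the block, let $k=|t|$ and fix a $t$-sample $X_1,\ldots,X_k$ of the old model whose intersection is non-empty and has type $\Lambda$. The block is $W\times[n]^k$, with the valuation inherited from $W$. For each \emph{position} $j\in[k]$ and each $a\in[n]$, the source at position $j$ gives weight $\delta^kz_t(\Lambda)^{1/k}$ to the set
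\[X_j\times\{\omega\in[n]^k:\omega_j=a\}.\]
Finally, we rescale the weights of each source so that they sum to $1$. The rescaling cancels in the profile, so we compute with the original weights.

Let $t'\in\mathcal{T}$ and $m=|t'|$. A $t'$-sample with non-empty intersection lies in a single block $(t,\Lambda)$ and uses at most one value $a$ at each position. Its intersection has the same type as the non-empty intersection of the corresponding old $t'$-sample. Divide the weights of these samples by $\delta^{m^2}n^m$. There are three cases, with constants independent of $z$, $\delta$, and $n$.
\begin{itemize}
\item The samples that use a position twice number $O(n^{m-1})$. They contribute $O(\delta^{-m^2}/n)$.
\item If no position is used twice and $t\neq t'$, then $|t|>m$. There are $O(n^m)$ such samples, each of weight at most $\delta^{m^2+1}$. They contribute $O(\delta)$.
\item If no position is used twice and $t=t'$, the type is $\Lambda$. These samples contribute exactly $c\cdot z_{t'}(\Lambda)$, where $c$ is the product of the factorials of the multiplicities of the sources in $t'$.
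\end{itemize}
So the profile of the new model is a continuous map $\Gamma:\mathcal{Z}\to\mathcal{Z}$. By taking $\delta$ small and then $n$ large, we make $\Gamma$ uniformly as close to the identity as we wish.

A family $\pi$ of shape $\mathcal{S}$ lies in the relative interior of $\mathcal{Z}$. We may therefore assume that $z\mapsto\pi+z-\Gamma(z)$ maps $\mathcal{Z}$ into itself. By Brouwer's theorem, this map has a fixed point $z$, and then $\Gamma(z)=\pi$.
\end{proof}

\begin{theorem}\label{th:normalised}
Over arbitrary models and over classical models, satisfiability of normalised belief formulas is decidable. It becomes $\Sigma^0_1$-complete when atoms for degrees of conflict are added.
\end{theorem}
\begin{proof}
Let $\mathcal{T}$ and $\Phi$ be the terms and the inner formulas of the input. A model keeps the shape of its profile if we retain only the focal sets of one witnessing sample for each pair in the shape, with any positive masses. This leaves at most $2^{|\Phi|}\sum_{t\in\mathcal{T}}|t|$ focal sets. We may then identify states that agree on these sets and on the variables of $\Phi$. So all realisable shapes occur in models of computably bounded size, and we can list them. Normalised beliefs are linear in the profile. By Proposition~\ref{prop:shape}, it remains to check for each listed shape whether some family of distributions of that shape satisfies the input. This is a question of linear real arithmetic.

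For the second claim, add to the systems of Theorem~\ref{th:main} the statement that $s\oplus s\oplus s\oplus s$ has degree of conflict $0$. The shorter powers of $s$ then have no conflict either, so normalisation does not change any simple atom. The added statement is true in conflict-free models. Hence satisfiability is preserved in both directions.
\end{proof}

\section{Conclusion}
The completeness theorems for belief functions do not extend to Dempster's rule. Combinations of one mass function can express integers (Proposition~\ref{prop:integers}) and multiplication (Proposition~\ref{prop:linear}). As a result, both kinds of two-layered logic become $\Pi^0_1$-complete (Theorem~\ref{th:nocalculus}). Decidability returns if sources are never repeated, where we found the exact complexity (Theorem~\ref{th:distinct}). It also returns if conflict is discarded without trace (Theorem~\ref{th:normalised}), but then the rule imposes no quantitative laws (Proposition~\ref{prop:shape}). This lends support to the view of~\cite{BFKMN} that contradictions are worth recording, and it shows what recording them costs.

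Several questions remain. First, our proof uses terms of length four, and we do not know whether repeated sources cause undecidability at length two or three. Second, the repetition-free fragment is decidable, and it would be useful to have a natural Hilbert-style or tableau calculus for it. Third, one may ask the same questions about idempotent combination rules, to which our construction does not apply.

\appendix
\section[Proofs of Section~2]{Proofs of Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:semantics}]
From (1) to (2), add a new state to $W$, to every $v^+(p)$ and $v^-(p)$, and to every focal set. This state lies in both extensions of every formula, so each sample supports the same formulas as before.

From (2) to (3), take the De Morgan algebra $\Pow(W)\times\Pow(W)^{op}$ with $\neg(X,Y)=(Y,X)$. The map $v(\phi)=(|\phi|^+,|\phi|^-)$ is a valuation. Put mass $\mass_s(X)$ on $(X,W)$. We have $(X,W)\wedge(Y,W)=(X\cap Y,W)$, and $(X,W)\leq v(\phi)$ iff $X\subseteq|\phi|^+$. So all beliefs are preserved.

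From (3) to (1), Birkhoff's representation theorem gives a lattice embedding $h$ of the algebra into $\Pow(W)$ for some finite non-empty $W$. Put $v^+(p)=h(v(p))$ and $v^-(p)=h(\neg v(p))$. By induction, $|\phi|^+=h(v(\phi))$ and $|\phi|^-=h(\neg v(\phi))$. Transport the mass functions along $h$. Since $h$ preserves meets and reflects the order, all beliefs are preserved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:presentation}]
(1) Given a model, let $V$ be the set of focal sets of $s$ and let $\mu=\mass_s$. Let $U_p$ consist of the non-empty $Y\subseteq V$ with $\bigcap Y\subseteq v^+(p)$. This presentation gives the simple atoms the same values.

Given a presentation, take the classical model with $W=\Pow(V)\cup\{*\}$ and $v^+(p)=U_p\cup\{*\}$. The source $s$ gives mass $\mu(x)$ to
\[X_x=\{Y\subseteq V:x\in Y\}\cup\{*\},\]
and the other sources give mass $1$ to $W$. The model is conflict-free. For non-empty $Z\subseteq V$, the set $\bigcap_{x\in Z}X_x$ consists of $*$ and the supersets of $Z$. As $U_p$ is upward closed, this set is contained in $v^+(p)$ iff $Z\in U_p$.

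(2) Take the product of the probability spaces. If $p$ is assigned to the $l$-th presentation, put a set into $U_p$ iff its $l$-th projection belongs to the family for $p$ in that presentation. The $l$-th projection of a random tuple is a random tuple of the $l$-th space, so the values agree.
\end{proof}

\end{document}
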